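\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main1}}
\newtheorem*{thmB}{Theorem \ref{main2}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
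\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

\title[Normalizers and isometry groups in quaternionic type]{Normalizers and isometry groups for arithmetic hyperbolic lattices of quaternionic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every congruence lattice of quaternionic type (type~II) in $\PO(n,1)$, $n\ge5$, with or without torsion, is the normalizer of arbitrarily deep sublattices. Together with a theorem of Belolipetsky and Cheetham-West, this covers all torsion-free congruence lattices in all dimensions, apart from the trialitarian ones in dimension $7$. For those, the same statement would disprove the congruence subgroup property. We also show that every finite nilpotent group is the full isometry group of infinitely many closed manifolds in each commensurability class of type~II, and that the same holds for any finite group once the dimension is large. The proofs use nilpotent quotients obtained from iterated integrals of theta series.
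\end{abstract}

\maketitle

\section{Introduction}

Let $H=\PO(n,1)$ be the isometry group of hyperbolic space $\cH^n$. For a torsion-free lattice $\Theta<H$ the isometry group of $\Theta\backslash\cH^n$ is $N_H(\Theta)/\Theta$, so prescribing the symmetries of a finite cover amounts to prescribing a normalizer. We consider two problems of this kind:
\begin{enumerate}
\item Given a lattice $\Lambda$, find arbitrarily deep sublattices whose normalizer is $\Lambda$.
\item Given a finite group $G$, find manifolds in a given commensurability class whose full isometry group is $G$.
\end{enumerate}

Agol, Cheetham-West and Minsky \cite{ACM} solved the first problem for torsion-free non-arithmetic virtually special lattices. Belolipetsky and Lubotzky \cite{BL} solved the second for certain non-arithmetic classes in every dimension. Belolipetsky and Cheetham-West \cite{BC} then treated arithmetic lattices. They solved the first problem for torsion-free lattices that have the simplest type or have $n=3$, and the second for manifolds of the simplest type. See also Poto\v cnik \cite{Po} for cocompact lattices with torsion when $n=2$, and Lubotzky and Stover \cite{LS} for complex hyperbolic surfaces.

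For $n\ge4$ there are two further families of arithmetic lattices \cite{LM,BBKS}. Those of \emph{type~II} come from skew-Hermitian forms over quaternion algebras and exist for all odd $n$. The \emph{trialitarian} ones exist only for $n=7$. The arguments of \cite{ACM,BC,BL} rest on virtual specialness or on non-abelian free quotients, and neither is known for these two families. Our first result solves problem (1) for congruence lattices of type~II.

\begin{thmA}
Let $\Lambda$ be a congruence lattice of type~II in $H=\PO(n,1)$, $n\ge5$, possibly with torsion. Every finite-index subgroup $\Delta<\Lambda$ contains a finite-index subgroup $\Theta$ with $N_H(\Theta)=\Lambda$.
\end{thmA}

The subgroup $\Delta$ need not be congruence. The theorem applies to every lattice that contains the image of a principal congruence subgroup of the unit group of the skew-Hermitian form (see Definition~\ref{def:level}). Combining it with \cite[Theorem~3.3]{BC} gives the following.

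\begin{corollary}
Let $n\ge2$ and let $\Lambda<\PO(n,1)$ be a torsion-free congruence arithmetic lattice, not trialitarian if $n=7$. Every finite-index subgroup of $\Lambda$ contains a finite-index subgroup whose normalizer is $\Lambda$.
\end{corollary}

We do not settle problem (1) for non-congruence lattices of type~II or for trialitarian lattices. A positive answer in the first case would show that the profinite completions of all type~II lattices have trivial center (Remark~\ref{rem:center}). In the second case, already for torsion-free congruence lattices, it would show that the congruence kernel is infinite (Proposition~\ref{prop:csp}). To our knowledge both questions are open.

Problem (2) for type~II is posed as an open question in \cite[Section~4]{BC}. Our second result answers it for nilpotent groups in all dimensions $n\ge 5$, and for each finite group in all large dimensions.

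\begin{thmB}
Let $n\ge5$ be odd. Let $G$ be a finite group that is nilpotent, or that acts faithfully on a set with at most $(n-1)/2$ elements. Every commensurability class of type~II in dimension $n$ contains infinitely many closed hyperbolic manifolds $\cM$ with $\Isom(\cM)\cong G$.
\end{thmB}

Our substitute for free quotients is a large supply of nilpotent quotients. We start from the classical theta $1$-forms on a complex ball containing $\cH^n$. Changing the orthogonal basis of an auxiliary quadratic space produces relations between their wedge products. Summing over the flags of an apartment, as in the construction of the Steinberg module, turns these relations into homotopy invariant iterated integrals of any length. The main step, Proposition~\ref{prop:extend}, modifies the theta series at auxiliary primes so that all unwanted flags become invisible at a given level. The use of high terms of the lower central series to prescribe a stabilizer goes back to Bryant and Kov\'acs \cite{BK}. The reduction to finitely many overgroups is as in \cite{BC}.

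Section~\ref{sec:prelim} contains background material. The iterated integrals are constructed in Section~\ref{sec:theta}. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{sec:norm} and~\ref{sec:isom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic subgroups.}
Let $n=2r-1\ge5$. Let $k\subset\R$ be a totally real number field, $D$ a quaternion division algebra over $k$ split at all real places, and $s$ a non-degenerate skew-Hermitian form on $D^r$. Its isometry group $\Orth(s)$ is a $k$-form of $\Orth_{2r}$. Assume that it is $\Orth(n,1)$ at the given real place and compact at the others. The subgroups of $H$ commensurable with the image of its integral points are the lattices of \emph{type~II}. They are cocompact. We fix $s$, and unless we say otherwise all lattices belong to this commensurability class.

Let $\bG=\Spin(s)$, with center $\bZ$, and let $\pi:\bG\to\SO(s)$ be the double cover, with kernel $\mu_2$. The commensurator $\cC<H$ of the class acts faithfully on $\bG$ by $k$-automorphisms \cite{Bo}. We write $\Af$ for the finite adeles of $k$.

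\begin{definition}\label{def:level}
A \emph{level} is a compact open subgroup $U<\bG(\Af)$ containing $\mu_2(\Af)$. We write $\Gamma(U)$ for the image of $\bG(k)\cap U$ in $H$. A \emph{congruence lattice} is a lattice containing some $\Gamma(U)$.
\end{definition}

Every lattice leaves arbitrarily small levels invariant, and $\Gamma(U)$ is torsion-free for small $U$. We use the following standard facts \cite[Chapter~7]{PR}, both for $\bG$ and for the special unitary group of Section~\ref{sec:theta}. The group $\bG(k)$ is dense in $\bG(\Af)$. If $\bG$ is isotropic at a finite place $v$, then $\bG(k_v)$ is perfect, its proper normal subgroups are central, and the $\{v\}$-arithmetic congruence subgroups are dense in $\bG(\R)$. Compact open subgroups of $\bG(\Af)$ have finite topological abelianization.

Write $K_v=\bG(\mathcal O_v)$ for a fixed integral model. Call a place $v$ \emph{good} if $k_v=\Q_q$ with $q\ge5$ and the model is a Chevalley group over $\Z_q$. Almost all primes that split completely in a suitable number field lie below a good place. At a good place $K_v$ is a maximal subgroup of $\bG(k_v)$, being a maximal parabolic subgroup of the affine Tits system.

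The normalizer of a lattice is again a lattice. The next lemma is due to Wang \cite{Wa}; compare \cite[Proposition~3.1]{BC}.

\begin{lemma}\label{lem:finite}
A lattice $\Lambda$ is contained in only finitely many lattices.
\end{lemma}

\begin{proof}
By the Kazhdan--Margulis lower bound for covolumes, $[\Gamma:\Lambda]$ is bounded as $\Gamma$ ranges over the lattices containing $\Lambda$. As $\Lambda$ is finitely generated, there are finitely many possibilities for its core in $\Gamma$. Each of them has finite index in its normalizer, which contains $\Gamma$.
\end{proof}

\subsection{Cohomology of congruence covers.}
Let $\Omega$ be the space of closed complex $1$-forms on $\cH^n$ that are invariant under some $\Gamma(U)$, and put
\[
V=\varinjlim_U H^1(\Gamma(U),\C).
\]
The group $\cC$ acts on $\Omega$ and $V$. The action of $\bG(k)$ extends to an action of $\bG(\Af)$ with open stabilizers. We have $\gamma g\gamma^{-1}=\gamma(g)$ as operators for $\gamma\in\cC$ and $g\in\bG(\Af)$, and $V^U=H^1(\Gamma(U),\C)$. Harmonic representatives and normalized volume give $V$ an invariant inner product.

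Let $\av_U:V\to V^U$ be averaging over $U$. For $\omega\in\Omega$ we put $\av_U\omega=\av_U[\omega]$. If $U'<U$, call $x\in\Gamma(U')$ \emph{$U$-averaged} when $\beta(x)=(\av_U\beta)(x)$ for all $\beta\in V^{U'}$. Since $\av_U$ is defined over $\Q$, the $U$-averaged elements span the dual of $V^U$.

\begin{lemma}\label{lem:hecke}
Let $v$ be good and let $U=K_v\times U^v$ be a level. There is a compactly supported $K_v$-biinvariant function $T_v$ on $\bG(k_v)$, of integral $1$, with $\av_U\circ T_v=0$ on $V$.
\end{lemma}

\begin{proof}
These functions form a commutative algebra, which commutes with $\av_U$ and is diagonalizable on $V^U$. It suffices to show that the character $T\mapsto\int T$ does not occur. An eigenvector for it is the average of its translates over each double coset. By strict convexity of the norm it is fixed by $\bG(k_v)$. Its harmonic representative is then invariant under a dense subgroup of $\bG(\R)$, so it is zero.
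\end{proof}

\subsection{Iterated integrals.}
Call $t\in\Omega^{\otimes j}$ \emph{closed} if, for each $i<j$, taking the wedge product of the factors $i$ and $i+1$ sends $t$ to $0$. We use the following results of Chen \cite{Ch}. The iterated integral of a closed tensor along a path in $\cH^n$ depends only on the endpoints. A product of iterated integrals along one path is the integral of the shuffle product. The integral along a composite path $cc'$ is $\sum\int_ct'\int_{c'}t''$, where $t\mapsto\sum t'\otimes t''$ is deconcatenation.

Finitely many closed tensors generate a finite-dimensional graded coalgebra $\cD$ of closed tensors. Let $\cA$ be the dual algebra and fix $o\in\cH^n$. For $x\in H$ define the \emph{transport} $\tau(x)\in\cA$ by $\langle t,\tau(x)\rangle=\int_o^{xo}t$. If a lattice $\Xi$ fixes all the forms involved, then $\tau$ is a unipotent representation of $\Xi$. For $t\in\cD$ of degree $j$ and $x_1,\dots,x_i\in\Xi$ we have
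\begin{equation}\label{eq:chen}
\big\langle t,(\tau(x_1)-1)\cdots(\tau(x_i)-1)\big\rangle=
\begin{cases}[t](x_1\otimes\dots\otimes x_j)&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}
\end{equation}
Hence $t$ defines a homomorphism to $\C$ from the $j$-th lower central quotient $\gr_j\Xi$. Its value on a Lie monomial is found by expanding the monomial in the tensor algebra and applying $[t]$.

\section{Theta series and nilpotent quotients}\label{sec:theta}

\subsection{Theta forms.}
We use the unitary embedding of Raghunathan and Venkataramana \cite{RV}. Choose a pure quaternion $\delta\in D$ with $\delta^2$ totally negative and put $E=k(\delta)$. The $E$-component $s_1$ of $s$ is a skew-Hermitian form on the $E$-space $D^r$, and $\SO(s)$ lies in $\bG'=\SU(s_1)$. At the real places this is the standard inclusion $\SO(n,1)<\SU(n,1)$ or $\SO(n+1)<\SU(n+1)$. So $\cH^n$ is totally geodesic in the complex hyperbolic space $\cH^n_\C$. The group $\bG'$ is isotropic at all finite places.

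Fix a Lagrangian decomposition of $D^r$ for the symplectic form $\operatorname{tr}_{E/k}s_1$, and let $Y$ be one of the two summands. Let $\cS$ be the space of locally constant compactly supported functions on $Y\otimes_k\Af$. The metaplectic cover splits over an adelic unitary group, compatibly with the splitting over rational points \cite[Proposition~3.1.1]{GR}. So for each positive rational number $a$, the Weil representation for the form $a\operatorname{tr}_{E/k}s_1$ gives an action $\omega_a$ of $\bG'(\Af)$ on $\cS$. The next lemma is the classical construction of \cite{Kaz} and \cite[Chapter~VIII]{BW}, in the form that we need.

\begin{lemma}\label{lem:theta}
For $z\in\cH^n_\C$ there are a complex quadratic form $Q_z$ on $Y\otimes_\Q\R$ with positive definite real part, and a non-zero linear map $L_z:Y\otimes_\Q\R\to T^*_z\cH^n_\C\otimes\C$, such that for all $a$ and all $\varphi\in\cS$
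\[
\theta_a(\varphi)_z=\sum_{x\in Y}\varphi(x)\,e^{-aQ_z(x)}L_z(x)
\]
is a closed holomorphic $1$-form. The map $\theta_a$ is $\bG'(k)$-equivariant for $\omega_a$.
\end{lemma}

\begin{proof}
Take $a=1$. At the compact places use the Gaussian fixed by $\SU(n+1)$. At the remaining real place the Fock model is $\C[u_0,\dots,u_n]$. In it a basis $X_1,\dots,X_n$ of $\mathfrak p^+$ acts by multiplication by $u_0u_i$, and $\mathfrak p^-$ acts by the operators $\partial_0\partial_i$. With suitable conventions, $(A,d)\in\mathrm S(\mathrm U(n)\times\mathrm U(1))$ acts by $A$ on $u_1,\dots,u_n$ and by $d^{-1}$ on $u_0$, with the overall twist $(d^{-1}\det A)^{1/2}=d^{-1}$. Thus the cochain $c(X_i)=u_i$, $c(\mathfrak p^-)=0$ is equivariant for this group. It is closed, because $X_ic(X_j)$ is symmetric in $i,j$ and $\mathfrak p^-$ kills $u_1,\dots,u_n$.

Summation over $Y$ is a $\bG'(k)$-invariant functional on the adelic Weil representation. Applied to the translates of $c\otimes\varphi$, it gives a closed $(1,0)$-form depending equivariantly on $\varphi$. In the Schr\"odinger model each $u_i$ is a linear form times one fixed Gaussian, and each metaplectic operator carries this family to a family of the same kind. This gives the formula. For general $a$ the archimedean representation is conjugated by the substitution $x\mapsto\sqrt a\,x$, and we drop the constant $\sqrt a$.
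\end{proof}

Restriction to $\cH^n$ gives $\bG(\Af)$-equivariant maps $\cS\to\Omega$, which we also denote by $\theta_a$. Let $\cV\subset V$ be the space of classes $[\theta_1(\varphi)]$. To see that it is large, let $V'$ be the limit of the first cohomology of the congruence subgroups of $\bG'(k)$, and let $\res:V'\to V$ be restriction. The following lemma is a one-place variant of the restriction theorems of \cite{RV,BCl}. Its proof follows the method of Burger and Sarnak \cite{BS}.

\begin{lemma}\label{lem:res}
For every non-zero $\beta\in V'$ and every finite place $w$ there is $h\in\bG'(k_w)$ with $\res(h\beta)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Let $U'=U'_w\times U'^w$ be a small compact open subgroup fixing $\beta$, let $\Gamma'$ be the corresponding lattice in $\SU(n,1)$, and let $\cM\to\cM'$ be the corresponding real and complex hyperbolic manifolds. Represent $\beta$ by an $L^2$ harmonic form $\omega$; when $\cM'$ is not compact this is possible by \cite[Theorem~6.9]{Zu}. For a unit tangent vector $\xi$ of $\cM'$, let $I_R(\xi)$ be the integral of $\omega$ along the geodesic segment of length $R$ starting at $\xi$. All measures on quotients below have mass $1$.

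For $h\in\bG'(k_w)$ write $U'hU'=\bigsqcup\gamma_iU'$ with $\gamma_i\in\bG'(k)$. Let $T_h$ be the Hecke operator that averages the translates of a function by the $\gamma_i$. By assumption the restriction of each $\gamma_i\omega$ is exact on a congruence cover of $\cM$. The first positive eigenvalue of the Laplacian on functions on these covers is at least some fixed $\varepsilon>0$ \cite{Cl}. Apply this to the primitives of mean zero, use invariance of the measure under the geodesic flow, and average over $i$. We get
\[
\int_{T^1\cM}T_h|I_R|^2\le\frac4\varepsilon\int_\cM T_h|\omega|^2 .
\]
The right side is bounded independently of $h$. Indeed, by elliptic estimates $|\omega|^2(z)$ is at most a constant times its integral over the unit ball around $z$. The same then holds for $T_h|\omega|^2$, whose integral over $\cM'$ is $\|\omega\|^2$, and $\cM$ is compact.

As $h\to\infty$, $T_hf$ tends pointwise to $\int f$ for every continuous compactly supported $f$ \cite{COU}. Hence $\int_{T^1\cM'}|I_R|^2$ is bounded independently of $R$. Let $F$ be a primitive of $\omega$ on $\cH^n_\C$. We have shown that the cocycle $g\mapsto(x\mapsto F(xgo)-F(xo))$, with values in $L^2(\Gamma'\backslash\SU(n,1))$, is bounded. So it is the coboundary of some $u$, and $F(xo)-u(x)$ is constant almost everywhere. Then $F$ is $\Gamma'$-invariant, which contradicts $\beta\ne0$.
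\end{proof}

\begin{lemma}\label{lem:faithful}
\textup{(a)} For every finite place $v$, the kernel of $\bG(k_v)$ on $\cV$ is central. In particular $\cV$ is infinite-dimensional.

\textup{(b)} If $\zeta\in\bZ(\Af)$ acts on $\cV$ as a scalar, then $\pi(\zeta)=\pm1$, with the same sign at all places.
\end{lemma}

\begin{proof}
Choose $z$ and $x_0\in Y$ with $L_z(x_0)\ne0$, and an $\mathcal O_k$-lattice $\cL\subset Y$ containing $x_0$. Let $\varphi_N$ be the characteristic function of $x_0+N!\widehat\cL$. Then $\theta_1(\varphi_N)_z$ tends to $e^{-Q_z(x_0)}L_z(x_0)\ne0$. Holomorphic functions on our ball quotients are constant, by compactness or by Koecher's principle. So the forms $\theta_1(\varphi)$ on $\cH^n_\C$ inject into $V'$, with non-zero image $\cV'$, and $\cV=\res\cV'$.

(a) No non-zero form is invariant under a dense subgroup of $\SU(n,1)$. So $\bG'(k_v)$ acts non-trivially on $\cV'$, and hence with central kernel. If $g\in\bG(k_v)$ is not central, choose $\beta\in\cV'$ with $(g-1)\beta\ne0$. Lemma~\ref{lem:res}, with $w\ne v$, gives $h$ such that $(g-1)\res(h\beta)=\res(h(g-1)\beta)\ne0$.

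(b) The element $\epsilon=\pi(\zeta)\in\prod_v\{\pm1\}$ is central in $\bG'(\Af)$. By the same use of Lemma~\ref{lem:res} it acts on $\cV'$ as a scalar, which is non-zero. On $\cS$ it acts as a constant multiple of $\varphi\mapsto\varphi\circ\epsilon$. If the signs are not all equal, then $\epsilon x_0\notin Y$. The sets $Y\cap(\epsilon x_0+N!\widehat\cL)\subset\cL$ then decrease to the empty set, so $\theta_1(\varphi_N\circ\epsilon)_z\to0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:line}
For every lattice $\Gamma$ and level $U$ there is a non-zero $\alpha\in\cV$ such that the stabilizer in $\Gamma$ of the line $\C\alpha$ is contained in $\Gamma(U)$.
\end{proposition}

\begin{proof}
It suffices to find a non-zero finite-dimensional $F\subset\cV$ on which no element of $\Gamma\smallsetminus\Gamma(U)$ acts as a scalar. Indeed, $\Gamma$ acts on the span of $\Gamma F$ through a finite group, so $\alpha\in F$ then has to avoid only finitely many proper subspaces.

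If there is no such $F$, exhaust $\cV$ by finite-dimensional subspaces $F_j$ and let $\gamma_j\in\Gamma\smallsetminus\Gamma(U)$ be scalar on $F_j$. Passing to a subsequence, we may assume that $\gamma_j=\gamma y_j$, where $\gamma\notin\Gamma(U)$ is fixed and $y_j\in\bG(k)\cap U$ converges to $y\in U$. Then $\gamma y$ is a scalar on $\cV$. By Lemma~\ref{lem:faithful}(a), the automorphism $\gamma\circ\Int(y_v)$ of $\bG(k_v)$ is trivial near the identity, and hence trivial.

So $\gamma$ is a $k$-point of the adjoint group whose class in $H^1(k,\bZ)$ vanishes at all finite places. The Galois group acts on $\bZ$ through a group of order at most $2$, so this class is zero by Chebotarev's theorem. Thus $\gamma$ is the image of some $y_0\in\bG(k)$, and $y_0y\in\bZ(\Af)$. Lemma~\ref{lem:faithful}(b) gives $\pi(y_0y)=\pm1$. If the sign is $-1$, then $-1$ lifts to every $\bG(k_v)$, hence to $\bG(k)$, and we multiply $y_0$ by this lift. Now $y_0y\in\mu_2(\Af)\subset U$. So $\gamma\in\Gamma(U)$, a contradiction.
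\end{proof}

\subsection{Apartment tensors.}
Let $W$ be a positive definite quadratic space of dimension $j$ over $\Q$. Define $\cS(W)$ like $\cS$, with $Y\otimes_\Q W$ in place of $Y$, and let $\cS_v(W)$ be its factor at $v$. An orthogonal basis $e=(e_1,\dots,e_j)$, with $a_i=|e_i|^2$, identifies $\cS(W)$ with $\cS^{\otimes j}$. It therefore gives a map
\[
\theta_e=\theta_{a_1}\otimes\dots\otimes\theta_{a_j}:\cS(W)\to\Omega^{\otimes j}.
\]
For a non-zero vector $f\in W$ let $\pr_f$ be the orthogonal projection onto $\Q f$. For $g\in\bG(k_v)$ put
\[
g[f]=\pi(g)\otimes\pr_f+1\otimes(1-\pr_f)\in\SU(s_1\otimes W)(k_v).
\]
This element acts on $\cS_v(W)$ and $\cS(W)$ by the Weil representation. If $f=e_i$, it acts as $\omega_{a_i}(g)$ on the $i$-th factor: the two actions agree projectively, and both extend to the perfect group $\bG'(k_v)$.

\begin{definition}
Let $b=(b_1,\dots,b_j)$ be any basis of $W$. For $\sigma\in S_j$ let $e^\sigma$ be the Gram--Schmidt orthogonalization, without normalization, of $(b_{\sigma(1)},\dots,b_{\sigma(j)})$. For $\Phi\in\cS(W)$ we call
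\[
t(b,\Phi)=\sum_{\sigma\in S_j}\theta_{e^\sigma}(\Phi)
\]
an \emph{apartment tensor}. Given a compact open subgroup $B<\bG(k_v)$, we call it \emph{$B$-invariant} if $\Phi$ is fixed by all the groups $B[e^\sigma_i]$.
\end{definition}

Each apartment tensor is $K_v$-invariant for almost all $v$.

\begin{lemma}\label{lem:apartment}
Apartment tensors are closed. Their span is stable under deconcatenation and shuffle product, and so is the span $\cT^B$ of the $B$-invariant ones.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the bases attached to $\sigma$ and $\sigma\circ(i\ \,i+1)$. They differ only in positions $i$ and $i+1$, where they are related by a matrix of determinant $-1$. If $\sum x_l\otimes e_l=\sum x'_l\otimes e'_l$, then
\begin{align*}
a_iQ_z(x_i)+a_{i+1}Q_z(x_{i+1})&=a'_iQ_z(x'_i)+a'_{i+1}Q_z(x'_{i+1}),\\
L_z(x_i)\wedge L_z(x_{i+1})&=-L_z(x'_i)\wedge L_z(x'_{i+1}).
\end{align*}
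So, after wedging these two factors, the series $\theta_e(\Phi)$ and $\theta_{e'}(\Phi)$ cancel term by term.

To cut $t(b,\Phi)$ after position $i$, group the permutations according to the set $I=\{\sigma(1),\dots,\sigma(i)\}$. Let $W_I$ be the span of $b_I=(b_l)_{l\in I}$, and let $b^I$ be the projection of the other basis vectors to $W_I^\perp$. Write $\Phi=\sum\Phi'\otimes\Phi''$ in $\cS(W_I)\otimes\cS(W_I^\perp)$. The contribution of $I$ is $\sum t(b_I,\Phi')\otimes t(b^I,\Phi'')$. If $\Phi$ is fixed by groups acting on one of the two factors, the functions in that factor can be chosen to be fixed too. Finally, the shuffle product of $t(b,\Phi)$ and $t(b',\Phi')$ is $t(b\cup b',\Phi\otimes\Phi')$, formed in the orthogonal sum.
\end{proof}

Being a connected graded bialgebra, $\cT^B$ is also stable under the antipode.

\subsection{Lengthening a tensor.}
We need a local fact.

\begin{lemma}\label{lem:local}
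Let $v$ be a good place over $q$, and let $f,f'\in W$ satisfy
\[
c:=\frac{(f,f')^2}{|f|^2|f'|^2}\notin\Z_q .
\]
A linear functional on $\cS_v(W)$ that is invariant under $K_v[f]$ and $K_v[f']$ is invariant under $\bG(k_v)[f]$.
\end{lemma}

\begin{proof}
Take a root homomorphism $\SL_2\to\bG$ over $\Z_q$, with root elements $x(t)$ and torus elements $h(u)$. The vector representation restricts to a sum of standard and trivial representations. So $\pi x(t)=1+tX$, where $X^2=0$ and $\pi h(u)X=X\pi h(u)^{-1}=uX$.

Consider the endomorphisms $A$ of $W\otimes\Q_q$ such that $1+tX\otimes A$ lies in the group generated by $K_v[f]$ and $K_v[f']$ for all $t\in\Z_q$. They form a $\Z_q$-module, which contains $\pr_{f'}$. Conjugating by $h(u)[f]$, we see that it contains
\[
(u\pr_f+1-\pr_f)\pr_{f'}(u\pr_f+1-\pr_f)\qquad(u=1,2,3).
\]
As $q\ge5$, it contains the coefficient of $u^2$, which is $\pr_f\pr_{f'}\pr_f=c\pr_f$. Therefore $x(c)[f]$ fixes the functional. Since $x(c)\notin K_v$ and $K_v$ is maximal, the lemma follows.
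\end{proof}

Write $\av_U^{(i)}$ for $\av_U$ applied to the $i$-th factor of a tensor.

\begin{proposition}\label{prop:extend}
Let $t$ be an apartment tensor of degree $j\ge0$, let $\varphi\in\cS$, and let $U$ be a level. There is an apartment tensor $\tilde t=\tilde t_1+\dots+\tilde t_{j+1}$ of degree $j+1$ with
\begin{equation}\label{eq:extend}
\av_U^{(i)}\tilde t_i=0\quad(i\le j),\qquad \av_U^{(j+1)}\tilde t_{j+1}=t\otimes\av_U\theta_1(\varphi).
\end{equation}
Suppose moreover that $t$ is $B$-invariant and that $B$ acts on $\varphi$, through $\omega_1$, by a character $\chi$. Then we can arrange that $B$ acts by $\chi$ on the $i$-th factor of $\tilde t_i$, which we call \emph{marked}, and trivially on the others. We can also arrange that, when $\tilde t$ is cut into three pieces with the marked factor in the middle one, the outer pieces lie in $\cT^B$.
\end{proposition}

\begin{proof}
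Let $t=t(b,\Phi)$. Put $\widetilde W=W\perp\Q f$ with $|f|=1$, and $\tilde b=(b_1,\dots,b_j,f+w)$, where $w\in\sum\Z b_l$ is to be chosen. We take $\tilde t=t(\tilde b,\widetilde\Phi)$ for a modification $\widetilde\Phi$ of $\Psi=\Phi\otimes\varphi$. The part $\tilde t_i$ is the sum over the permutations with $\sigma(i)=j+1$. For such a permutation put $J=\{\sigma(1),\dots,\sigma(i-1)\}$. Then $e^\sigma_i=f+w_J$, where $w_J$ is the projection of $w$ to $W_J^\perp$. If $i=j+1$ this vector is $f$. Otherwise $J$ is a proper subset of $\{1,\dots,j\}$.

For each proper subset $J$ pick $l\notin J$. By Chebotarev's theorem there is a good place $v_J$, over an arbitrarily large prime $q_J$, such that $-|(b_l)_J|^2$ is a non-zero square modulo $q_J$. We take the $q_J$ distinct, and so large that the form $w\mapsto|w_J|^2$ is $q_J$-integral, $U$ has $K_{v_J}$ as a direct factor, and $\Psi$ factors at $v_J$. The congruence
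\[
1+|w_J|^2\equiv0\pmod{q_J}
\]
has a solution in $\Z b_l$. By the Chinese remainder theorem we choose $w$ satisfying all these congruences.

Fix $J$ and let $v=v_J$. Lemma~\ref{lem:local} applies to $f$ and $f+w_J$, since here $c=(1+|w_J|^2)^{-1}$. Let $\mathcal N\subset\cS_v(\widetilde W)$ be the kernel of averaging over $K_v[f+w_J]$. Let $\mathcal R$ be the sum of the kernel of averaging over $K_v[f]$ and the image of $T_v[f]$, with $T_v$ from Lemma~\ref{lem:hecke}. A functional that vanishes on $\mathcal N+\mathcal R$ is invariant under both compact groups, hence under $\bG(k_v)[f]$. So it is both fixed and killed by $T_v[f]$, and it is zero. Thus $\mathcal N+\mathcal R=\cS_v(\widetilde W)$.

We can therefore replace the local factor of $\Psi$ at $v$ by an element of $\mathcal N$ congruent to it modulo $\mathcal R$. Doing this for every $J$ defines $\widetilde\Phi$. The first equation in \eqref{eq:extend} holds because $\av_U$ factors through averaging over each $K_{v_J}$. The second holds because, when $\sigma(j+1)=j+1$, the map $\av_U^{(j+1)}\theta_{e^\sigma}$ kills every function that has a local factor in one of the spaces $\mathcal R$.

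For the last assertions, let $\ell$ be the residue characteristic of the place of $B$. When $w=0$, the group $B[e^\sigma_i]$ acts on $\Psi$ by $\chi$ if $\sigma(i)=j+1$, and trivially otherwise. This remains true for $\ell$-adically small $w$, because the projections depend continuously on $w$, the group $B$ is compact, and the stabilizer of $\Psi$ is open. So we take all $q_J\ne\ell$ and also require $w$ to be divisible by a high power of $\ell$. Then $\widetilde\Phi$ has the same property. The statement about the outer pieces follows from the proof of Lemma~\ref{lem:apartment}.
\end{proof}

Starting from $t=1$ and applying \eqref{eq:extend} repeatedly, we obtain:

\begin{corollary}\label{cor:words}
For all $\alpha_1,\dots,\alpha_j\in\cV\cap V^U$ there is an apartment tensor $t$ with $\av_U^{\otimes j}t=\alpha_1\otimes\dots\otimes\alpha_j$.
\end{corollary}

\section{Normalizers of lattices of type II}\label{sec:norm}

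\begin{proposition}\label{prop:module}
Let $\Gamma$ be a lattice, let $\Lambda$ be its intersection with a congruence lattice, and let $\Delta<\Lambda$ be a finite-index normal subgroup of $\Gamma$. For every sufficiently small finite-index normal subgroup $\Xi$ of $\Gamma$ there are infinitely many primes $p$ with the following property. There exist
\begin{itemize}
\item[(i)] a characteristic subgroup $R<\Xi$ such that $P=\Xi/R$ is a finite $p$-group;
\item[(ii)] a $\Gamma$-invariant central subgroup $Z<P$ in which $\Delta$ fixes only the identity;
\item[(iii)] a proper subgroup $M<Z$ whose stabilizer in $\Gamma$ is $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a level $U$ with $\Gamma\cap\Gamma(U)\subset\Lambda$ and $\Delta\not\subset\Gamma(U)$, and pick $u\in\Delta\smallsetminus\Gamma(U)$. Let $\alpha$ be given by Proposition~\ref{prop:line}, and let $\eta\in\cV$ be linearly independent of $\alpha$. Let $\nu$ be the number of lines in the $\Gamma$-orbit of $\C\alpha$ and put $m=2\nu$. Take a $\Gamma$-invariant level $U_1$ fixing $\alpha$ and $\eta$. Corollary~\ref{cor:words} gives a closed tensor $t$ with $\av_{U_1}^{\otimes(m+1)}t=\alpha^{\otimes m}\otimes\eta$. Let $U_2<U_1$ be a $\Gamma$-invariant level fixing the forms in $t$. Then $t$ defines
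\[
f\in\Hom(\gr_{m+1}\Gamma(U_2),\C).
\]

Embed the dual of $V^{U_1}$ in $H_1(\Gamma(U_2),\C)$ by means of $\av_{U_1}$. To any element $f'$ of the displayed space attach the polynomial $f'^\sharp(x,y)=f'((\ad x)^my)$, where $x,y\in(V^{U_1})^*$. This construction is $\Gamma$-equivariant. Since $(\ad x)^my=\sum_i(-1)^i\binom mi x^{m-i}yx^i$, we have
\[
f^\sharp(x,y)=\alpha(x)^{m-1}\big(\alpha(x)\eta(y)-\alpha(y)\eta(x)\big)\ne0 .
\]

For a line $l=\C\beta$ in the orbit, let $\cP_l$ be the space of products of $\beta(x)^{m-1}$ with a bilinear form in $x,y$. These $\nu$ spaces are linearly independent. To see this, fix $l$. For each $l'\ne l$ choose a vector killed by $l'$ but not by $l$, and differentiate twice in $x$ along it. The product of these operators kills every $\cP_{l'}$. It is injective on $\cP_l$, since each of its $2(\nu-1)\le m-1$ derivatives lowers the order of vanishing along $\beta(x)=0$ by exactly one.

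Let $F$ be the span of the $\Lambda$-orbit of $f_1=f-uf$. As $u$ moves $\C\alpha$, we have $f_1^\sharp\ne0$. The polynomials attached to $F$ involve only lines in the $\Lambda$-orbit of $\C\alpha$. For $g\in\Gamma\smallsetminus\Lambda$, the polynomial $(gf_1)^\sharp$ involves only lines outside this orbit, by the choice of $\alpha$. So the stabilizer of $F$ in $\Gamma$ is $\Lambda$. Moreover, averaging over $\Delta$ kills $F$.

Now let $\Xi<\Delta\cap\Gamma(U_2)$ be a finite-index normal subgroup of $\Gamma$. The map $\gr_{m+1}\Xi\to\gr_{m+1}\Gamma(U_2)$ has finite cokernel, so restricting functionals to $\gr_{m+1}\Xi$ is injective. Let $Z_\Q$ be the kernel of averaging over $\Delta$ on $\gr_{m+1}\Xi\otimes\Q$. The annihilator of $F$ in $Z_\Q\otimes\C$ is a proper subspace with stabilizer $\Lambda$.

This subspace, and the non-zero minors which show that it is moved by the finitely many cosets outside $\Lambda$, are defined over a finitely generated subring of $\C$. Such a ring maps to $\F_p$ for infinitely many $p$, also after inverting finitely many non-zero elements. For these $p$ we get a proper subspace $M$, with stabilizer $\Lambda$, of the kernel $Z$ of averaging over $\Delta$ on $\gr_{m+1}\Xi\otimes\F_p$. Finally, $\gr_{m+1}\Xi\otimes\F_p$ is a finite central $p$-subgroup of a finitely generated nilpotent quotient of $\Xi$. By \cite{Gr} it embeds in a finite $p$-quotient of that group, whose kernel $R$ in $\Xi$ can be taken characteristic.
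\end{proof}

\begin{theorem}\label{main1}
Let $\Lambda$ be a congruence lattice of type~II in $H=\PO(n,1)$, $n\ge5$, possibly with torsion. Every finite-index subgroup $\Delta<\Lambda$ contains a finite-index subgroup $\Theta$ with $N_H(\Theta)=\Lambda$.
\end{theorem}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_m$ be all the lattices containing $\Lambda$ (Lemma~\ref{lem:finite}). Apply Proposition~\ref{prop:module} to $\Gamma_i$, $\Lambda$ and the core of $\Delta$ in $\Gamma_i$. First fix the groups $\Xi_i<\Delta$. Then choose distinct primes $p_i$ that divide none of the indices $[\Lambda:\Xi_j]$. Let $\Theta_i<\Xi_i$ be the preimage of $M_i$, so that $N_{\Gamma_i}(\Theta_i)=\Lambda$, and put $\Theta=\bigcap_i\Theta_i$.

The index $[\Theta_i:\Theta]$ divides $\prod_{j\ne i}[\Lambda:\Theta_j]$, so it is prime to $p_i$. On the other hand $\Theta_i/R_i$ is a $p_i$-group. Hence $\Theta R_i=\Theta_i$. The lattice $N_H(\Theta)$ contains $\Lambda$, so it equals some $\Gamma_i$. This group normalizes both $\Theta$ and $R_i$, hence $\Theta_i$. Therefore $\Gamma_i=\Lambda$.
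\end{proof}

Trialitarian congruence lattices have first Betti number zero \cite{BCl2}, so our method says nothing about them. The next statement shows that any proof for them must produce non-congruence subgroups.

\begin{proposition}\label{prop:csp}
Consider any arithmetic commensurability class in $\PO(n,1)$, $n\ge4$, whose simply connected $k$-group $\bG$ has finite congruence kernel. Then the conclusion of Theorem~\ref{main1} fails for some torsion-free lattice in the class that is congruence for the adjoint representation.
\end{proposition}

\begin{proof}
Let $\cL$ be a $\Z$-lattice in the Lie algebra of $\bG$. Let $\Gamma$ be the torsion-free lattice formed by the elements of the commensurator that preserve $\cL$ and act trivially on $\cL/3\cL$. By hypothesis there is an arithmetic group $\Xi<\bG(k)$, embedding in $\Gamma$, whose profinite completion maps isomorphically onto an open subgroup of $\bG(\Af)$. For distinct large primes $p_1,p_2$ this subgroup is $U_1\times U_2\times U'$, with $U_i<\bG(k\otimes\Q_{p_i})$. Let $K_i<U_i$ be the first congruence subgroup, a pro-$p_i$ group acting trivially on $\cL/p_i\cL$. Choose $a_i\in U_i$ acting on $\cL/p_i\cL$ with order $2$.

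Let $\Lambda<\Gamma$ consist of the elements acting on $\cL/p_1\cL\times\cL/p_2\cL$ either trivially or as $(a_1,a_2)$. Let $\Delta=\Xi\cap(K_1\times K_2\times U')$. Suppose that $\Theta<\Delta$ has finite index and is normal in $\Lambda$. Its closure $\overline\Theta$ is normalized by $\overline\Delta$ and by $(a_1,a_2,1)$. For $x\in\overline\Theta$ the commutator $([a_1,x_1],[a_2,x_2],1)$ lies in $\overline\Theta$, and hence so does its pro-$p_1$ part $([a_1,x_1],1,1)$. Thus $(a_1,1,1)$ normalizes $\overline\Theta$. Any element of $\Xi\cap(a_1,1,1)\overline\Delta$ then normalizes $\Theta=\Xi\cap\overline\Theta$ and lies outside $\Lambda$.
\end{proof}

\begin{remark}\label{rem:center}
Suppose that the profinite completion of a lattice $\Gamma$ has a central element $z\ne1$. Choose a finite-index subgroup $\Lambda$ with $z\notin\widehat\Lambda$. Any element of $\Gamma\cap z\widehat\Lambda$ lies outside $\Lambda$ and normalizes all finite-index normal subgroups of $\Lambda$. So removing the congruence hypothesis from Theorem~\ref{main1} requires excluding such elements $z$.
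\end{remark}

\section{Isometry groups of manifolds of type II}\label{sec:isom}

\begin{theorem}\label{main2}
Let $n\ge5$ be odd. Let $G$ be a finite group that is nilpotent, or that acts faithfully on a set with at most $(n-1)/2$ elements. Every commensurability class of type~II in dimension $n$ contains infinitely many closed hyperbolic manifolds $\cM$ with $\Isom(\cM)\cong G$.
\end{theorem}

We first realize $G$ by a normalizer inside one congruence lattice. We then remove the symmetries that come from the rest of $H$.

\medskip\noindent\textbf{The algebraic result.}

\begin{proposition}\label{prop:alg}
For every finite nilpotent group $G$ there are a torsion-free congruence lattice $\Xi$ and a finite-index subgroup $\Theta_0<\Xi$ with $N_\Xi(\Theta_0)/\Theta_0\cong G$.
\end{proposition}

\begin{proof}
Below, $p$ runs over the primes dividing $|G|$, and $G_p$ is the Sylow $p$-subgroup. For each $p$ fix a field isomorphism $\C\cong\overline\Q_p$. The $p$-adic closure of a finitely generated unipotent group of complex matrices is then a pro-$p$ group.

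\emph{Step 1: $G$ as a subquotient.}
Let $G$ have $d\ge1$ generators and class at most $c$. Choose linearly independent $\alpha_1,\dots,\alpha_d\in\cV$, fixed by a level $U_0$. Apply Corollary~\ref{cor:words} to every word of length at most $c$ in the $\alpha_i$. Let $U_1<U_0$ be a level fixing the forms in the resulting tensors, with $\Gamma(U_1)$ torsion-free. Let $\tau_0$ be the corresponding transport representation of $\Gamma(U_1)$.

Choose $U_0$-averaged elements $x_1,\dots,x_d\in\Gamma(U_1)$ such that the matrix $(\alpha_i(x_j))$ is invertible. As $U_1$ has finite abelianization, its continuous nilpotent quotients of class at most $c$ have bounded order. So, after replacing the $x_i$ by powers, we have
\begin{equation}\label{eq:deep}
\tau_0(x_i)\in\tau_0(\Gamma(U'))\quad\text{for every level }U'<U_1 .
\end{equation}
By \eqref{eq:chen}, the monomials of degree at most $c$ in the elements $\tau_0(x_i)-1$ are linearly independent, and those of higher degree vanish. By the Magnus embedding, the $\tau_0(x_i)$ topologically generate a free nilpotent pro-$p$ group of rank $d$ and class $c$. Map this group onto $G_p$. The map extends to an open subgroup $O_p$ of the $p$-adic closure of $\tau_0(\Gamma(U_1))$.

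Polynomials are uniformly dense in the continuous functions on a compact subset of a finite-dimensional $p$-adic vector space \cite{Kap}. So there is a polynomial function $f_p$ on this closure with
\begin{equation}\label{eq:fp}
|f_p|_p<1\ \text{ on }O_p,\qquad |f_p|_p=1\ \text{ outside }O_p .
\end{equation}
By Lemma~\ref{lem:apartment}, $f_p\circ\tau_0$ is the iterated integral of a linear combination of apartment tensors.

\emph{Step 2: a larger quotient.}
Choose a good place $v_0$ over a prime $\ell\nmid|G|$, so large that $K_{v_0}$ is a direct factor of $U_1$ and all the tensors used so far are $K_{v_0}$-invariant. By Lemma~\ref{lem:faithful}(a), some element of the first congruence subgroup $K_{v_0}(1)$ acts non-trivially on $\cV$. Choose an eigenvector $\varphi\in\cS$ for it, with eigenvalue different from $1$ and with $\alpha=[\theta_1(\varphi)]\ne0$. Let $B$ be the stabilizer of $\C\varphi$ in $\mu_2(k_{v_0})K_{v_0}(1)$. It acts on $\varphi$ by a character $\chi$ whose image $\mu$ is a non-trivial cyclic $\ell$-group. Fix a level $U=\ker\chi\times U^{v_0}$ that fixes $\alpha$.

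We now choose finite sets of $B$-invariant apartment tensors, one in each degree, working downwards from the highest degree met in Step~1. They include all the tensors of Step~1. For each chosen $t$, Proposition~\ref{prop:extend} gives a tensor $\tilde t$. Consider the terms $t'\otimes t''\otimes t'''$ of its double deconcatenation in which $t''$ contains the marked factor and has degree at least $2$. The shuffle product of $t'$ with the antipode of $t'''$ lies in $\cT^B$ and has smaller degree than $t$. We enlarge the set in that degree so that its span contains this product.

Let $\cD$ be the coalgebra generated by all these tensors, including the $\tilde t$ and their pieces. It is graded by the number of marked factors. So its dual is $\cA=\cA_0\oplus\cA_1$, with $\cA_1^2=0$. Choose a level $U'=B\times U'^{v_0}<U_1$ such that $U'^{v_0}<U^{v_0}$ fixes all the forms involved, and put $\Xi=\Gamma(U')$. Under pullback, $\Xi$ fixes the unmarked forms and multiplies the marked ones by a surjective character $\psi:\Xi\to\mu$. Write the transport as $\tau(x)=(1+m(x))\rho(x)$, with $m(x)\in\cA_1$ and $\rho(x)\in\cA_0$. The composition formula shows that $\rho$ is a homomorphism and that
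\[
m(xx')=m(x)+\psi(x)\rho(x)m(x')\rho(x)^{-1}.
\]
We obtain a homomorphism $(m,\rho,\psi):\Xi\to\cA_1\rtimes(\cA_0^\times\times\mu)$.

The $p$-adic closure of its image is an extension of $\mu$ by a normal pro-$p$ subgroup, so it splits. A complement has trivial $\rho$-component, and after conjugating by an element of $\cA_1$ we may assume that it is $\mu$ itself. For a generator $\zeta$ of $\mu$, the number $\zeta-1$ is a unit in $\Z_p[\zeta]$. Taking commutators with $\zeta$, we find that the closure is
\[
M_p\rtimes(N_p\times\mu),
\]
where $M_p\subset\cA_1$ is a compact subgroup and $N_p$ is the closure of $\rho(\Xi)$. The representation $\tau_0$ factors through $\rho$. Let $N'_p<N_p$ be the preimage of $O_p$. By \eqref{eq:deep} it maps onto $G_p$; let $N''_p$ be the kernel.

\emph{Step 3: a submodule with stabilizer $N'_p$.}
Choose a $U$-averaged element $x\in\Gamma(\ker\chi\times U'^{v_0})$ with $\alpha(x)\ne0$, and let $y\in M_p$ be its $\cA_1$-component. Since $\psi(x)=1$, the conjugation in Step~2 did not change the part of $y$ of degree one. So $\langle\omega,y\rangle=(\av_U\omega)(x)$ for every marked form $\omega$. For a chosen tensor $t$ and $g\in N_p$ we have
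\[
\langle\tilde t,gyg^{-1}\rangle=\sum\langle t',g\rangle\langle t'',y\rangle\langle t''',g^{-1}\rangle ,
\]
where $t''$ contains the marked factor. By \eqref{eq:extend}, the terms with $\deg t''=1$ add up to $\alpha(x)\langle t,g\rangle$. By Step~2, the other terms are linear combinations of the functions $\langle t_1,g\rangle$ with $t_1$ a chosen tensor of smaller degree. By induction on the degree, every function $g\mapsto\langle t,g\rangle$ is a linear function of $gyg^{-1}$.

In particular $f_p(g)=\lambda_p(gyg^{-1})$ for some linear functional $\lambda_p$ on $\cA_1$. Put
\[
M'_p=\{\xi\in M_p:\ |\lambda_p(g\xi g^{-1})|_p<1\text{ for all }g\in N'_p\}.
\]
This is an open subgroup of $M_p$, invariant under $N'_p\times\mu$. By \eqref{eq:fp} it contains $y$, and it does not contain $gyg^{-1}$ for $g\notin N'_p$. So its stabilizer in $N_p$ is $N'_p$.

\emph{Step 4: the normalizer.}
Since the primes $p$ are distinct, $\Xi$ has dense image in $S=\big(\prod_pM_p\rtimes N_p\big)\rtimes\mu$. Let $\Theta_0$ be the preimage of the open subgroup $S_0=\big(\prod_pM'_p\rtimes N''_p\big)\rtimes\mu$. The group $\mu$ is a Sylow $\ell$-subgroup of $S_0$, and $N_S(\mu)=\prod_pN_p\times\mu$. By the Frattini argument, $N_S(S_0)$ is generated by $S_0$ and the elements of $\prod_pN_p$ that normalize $S_0$. By Step~3 these elements form $\prod_pN'_p$. Hence
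\[
N_\Xi(\Theta_0)/\Theta_0\cong N_S(S_0)/S_0\cong\prod_pN'_p/N''_p\cong G.\qedhere
\]
\end{proof}

\medskip\noindent\textbf{The geometric realization.}

\begin{proposition}\label{prop:geom}
Let $\Theta_0$ be a finite-index subgroup of a congruence lattice $\Lambda_0$. There are subgroups $\Theta<\Theta_0$ of arbitrarily large finite index with $N_H(\Theta)/\Theta\cong N_{\Lambda_0}(\Theta_0)/\Theta_0$.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $\bG$. For a lattice $\Theta$, let $\Theta^+$ be the set of elements of $\cC$ in the closure of $\Theta$ in $\GL(\mathfrak g\otimes_k\Af)$. It preserves a $\Z$-lattice in $\mathfrak g$, so it is a lattice in $H$. It is normalized by $N_H(\Theta)$.

Put $\Gamma=N_H(\Theta_0)$ and $\Lambda=\Gamma\cap\Lambda_0$. Apply Proposition~\ref{prop:module} with $\Delta=\Theta_0$, choosing $\Xi<\Theta_0$ normal in the larger lattice $N_H(\Theta_0^+)$. The adelic closure of $\Xi$ has finite abelianization, because it contains with finite index the image of a compact open subgroup of $\bG(\Af)$. Take $p$ prime to the order of this abelianization and to $[\Gamma:\Xi]$.

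By the Schur--Zassenhaus theorem, $\Gamma/R=P\rtimes A$. Write $\Theta_0/R=P\rtimes A_0$ and $\Lambda/R=P\rtimes A_1$ with $A_0<A_1<A$, and let $C$ be the centralizer of $A_0$ in $P$. Define $\Theta$ by
\[
\Theta/R=MC\rtimes A_0 .
\]
Since $C\cap Z=1$, this group meets $Z$ in $M$. In particular $[\Theta_0:\Theta]\ge p$.

The closure of $\Xi$ has no non-trivial $p$-quotient, so $R$ is dense in it. As $R<\Theta$ and $\Theta\Xi=\Theta_0$, we get $\Theta^+=\Theta_0^+$. Therefore $N_H(\Theta)$ normalizes $\Xi$, and hence also $\Theta\Xi=\Theta_0$. So $N_H(\Theta)<\Gamma$.

The normalizer of $A_0$ in $\Gamma/R$ is $C\rtimes A$. By the conjugacy of complements in $\Theta/R$, the group $N_\Gamma(\Theta)/R$ is generated by $\Theta/R$ and the elements of $A$ that normalize it. These are exactly the elements that stabilize $M$, and they form $A_1$. Thus $N_H(\Theta)/\Theta\cong A_1/A_0\cong\Lambda/\Theta_0$.
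\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{main2}.}
By Proposition~\ref{prop:geom} it suffices to find a torsion-free congruence lattice $\Lambda_0$ and a finite-index subgroup $\Theta_0$ with $N_{\Lambda_0}(\Theta_0)/\Theta_0\cong G$. The resulting manifolds $\Theta\backslash\cH^n$ then have isometry group $G$ and unbounded volume. For nilpotent $G$ such a pair is given by Proposition~\ref{prop:alg}.

In the other case $G<S_{r-1}<\SL_r(\F_q)$. At a good place $v$ over $q$, the last group embeds in the image of $K_v$ in the split group $\SO_{2r}(\F_q)$. Let $U_v<K_v$ be the preimage of $G$. Choose a level $U=U_v\times U^v$ so small away from $v$ that $\pi(\bG(k)\cap U)$ is torsion-free. This group is then isomorphic to $\Lambda_0=\Gamma(U)$, and it maps onto $G$ by strong approximation. Take $\Theta_0$ to be the kernel. \qed

\begin{thebibliography}{99}

\bibitem{ACM} I.~Agol, T.~Cheetham-West and Y.~Minsky, \emph{Simply transitive geodesics and omnipotence of lattices in $\mathrm{PSL}(2,\C)$}, arXiv:2409.08418.

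\bibitem{BBKS} M.~Belolipetsky, N.~Bogachev, A.~Kolpakov and L.~Slavich, \emph{Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

\bibitem{BC} M.~Belolipetsky and T.~Cheetham-West, \emph{Normalizers of lattices and isometry groups of arithmetic hyperbolic manifolds}, arXiv:2607.28949.

\bibitem{BL} M.~Belolipetsky and A.~Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. 162 (2005), 459--472.

\bibitem{BCl} N.~Bergeron and L.~Clozel, \emph{Quelques cons\'equences des travaux d'Arthur pour la topologie des vari\'et\'es hyperboliques}, Invent. Math. 192 (2013), 505--532.

\bibitem{BCl2} N.~Bergeron and L.~Clozel, \emph{Sur la cohomologie des vari\'et\'es hyperboliques de dimension 7 trialitaires}, Israel J. Math. 222 (2017), 333--400.

\bibitem{Bo} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. 224 (1966), 78--89.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

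\bibitem{BK} R.~M. Bryant and L.~G. Kov\'acs, \emph{Lie representations and groups of prime power order}, J. London Math. Soc. (2) 17 (1978), 415--421.

\bibitem{BS} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II}, Invent. Math. 106 (1991), 1--11.

\bibitem{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem{Cl} L.~Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. 151 (2003), 297--328.

\bibitem{COU} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.

\bibitem{GR} S.~Gelbart and J.~Rogawski, \emph{$L$-functions and Fourier--Jacobi coefficients for the unitary group $U(3)$}, Invent. Math. 105 (1991), 445--472.

\bibitem{Gr} K.~W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) 7 (1957), 29--62.

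\bibitem{Kap} I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950), 356--357.

\bibitem{Kaz} D.~Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977), 235--248.

\bibitem{LM} J.-S. Li and J.~Millson, \emph{On the first Betti number of a hyperbolic manifold with an arithmetic fundamental group}, Duke Math. J. 71 (1993), 365--401.

\bibitem{LS} A.~Lubotzky and M.~Stover, \emph{Finite groups and complex projective surfaces}, arXiv:2512.19505.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Po} P.~Poto\v cnik, \emph{Riemann surfaces, hypermaps and graphs of prescribed symmetry type}, arXiv:2612.17682.

\bibitem{RV} M.~S. Raghunathan and T.~N. Venkataramana, \emph{The first Betti number of arithmetic groups and the congruence subgroup problem}, Contemp. Math. 153 (1993), 95--107.

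\bibitem{Wa} H.-C. Wang, \emph{On a maximality property of discrete subgroups with fundamental domain of finite measure}, Amer. J. Math. 89 (1967), 124--132.

\bibitem{Zu} S.~Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. 70 (1982), 169--218.

\end{thebibliography}

\end{document}
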